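\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\rev}{\mathrm{rev}}

\title{Relations between $\pi\pi$, $\pi K$ and $K_{\ell4}$ observables\\
at every order of Chiral Perturbation Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bijnens and Jemos found relations between $\pi\pi$ scattering, $\pi K$ scattering and $K_{\ell4}$ decay in which the low-energy constants of order $p^6$ cancel. We derive the linear relations of this kind at every order $p^{2N}$, $N\ge4$, in closed form, and prove that the list is complete. Among scattering lengths and slopes there are exactly eleven at each order. At order $p^8$ their relation between the $\pi K$ parameters $c^-_{20}$ and $c^-_{01}$ is broken, and a relation of a new type gives the breaking in terms of $K_{\ell4}$ form factors. Three combinations free of all constants of order $p^8$ are compared with published results.
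\end{abstract}

\section{Introduction}

Tests of Chiral Perturbation Theory (ChPT) are limited by the number of its low-energy constants (LECs). With three flavours there are $10+2$ at order $p^4$~\cite{GL}, $90+4$ at order $p^6$~\cite{BCE} and more than a thousand at order $p^8$~\cite{BHW}. Calculations have started to reach this last order~\cite{threeloop}, where a fit of the constants is out of reach.

Bijnens and Jemos~\cite{BJ1} proposed to look for combinations of observables in which the LECs of the highest order cancel. Their full study~\cite{BJ2} gives 35 relations at order $p^6$. Thirteen involve only $\pi\pi$ scattering, $\pi K$ scattering and $K_{\ell4}$, and were compared with data; several are poorly satisfied. The search relied on the explicit order $p^6$ expressions, and we know of no extension to a higher order.

The term of order $p^{2N}$ of an observable $O$ splits as
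\begin{equation}
O^{(2N)}=[O]_N+\text{terms without LECs of }\mathcal L_{2N},
\end{equation}
where $[O]_N$ comes from tree graphs with one vertex of $\mathcal L_{2N}$ and all others from $\mathcal L_2$. By a relation we mean a linear identity among the $[O]_N$ that holds for all values of the LECs. The masses are fixed and may appear in its coefficients.

We treat the $\pi\pi$ and $\pi K$ amplitudes and the $K_{\ell4}$ form factors $F$ and $G$, with their full momentum dependence. For every $N\ge4$ we show the following.
\begin{itemize}
\item Beyond crossing symmetry and the bound on the polynomial degree, all relations are given by Eqs.~(\ref{U}) and (\ref{Ra})--(\ref{Rd}). At order $p^8$ these are 13 conditions on 64 coefficients, so exactly 51 combinations of LECs contribute. Eq.~(\ref{Rd}) constrains terms of first order in the quark masses and has no counterpart at order $p^6$.
\item The $7N+4$ scattering lengths $a_\ell$, $\ell\le N$, and slopes $b_\ell$, $\ell\le N-1$, obey exactly eleven relations, Eqs.~(\ref{S}), (\ref{K}) and (\ref{M}).
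\end{itemize}

Several ingredients are known. The decomposition of meson-meson scattering into single and double traces is found in~\cite{CDG,BL}, and its parameters were compared with the order $p^8$ Lagrangian in~\cite{BHW}. The correspondence between chiral operators and polynomial vertices is developed in~\cite{Low}. The use of axial Ward identities in $K_{\ell4}$ goes back to~\cite{CT,Weinberg}, and crossing symmetry was used to derive sum rules for threshold parameters in, e.g.,~\cite{ATW}.

We derive the relations process by process, prove that there are no others, and end with a numerical comparison.

\section{Relations between Observables}

We use three-flavour ChPT in the isospin limit, with $m_\pi=1$ and $\rho=m_K/m_\pi\ne1$. Throughout this section every amplitude or parameter stands for its part $[\dots]_N$. The relations hold for $N\ge3$, while completeness is proved for $N\ge4$.

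Parity forbids three-meson vertices. A tree graph therefore consists of one four-leg vertex with corrections on its external lines. Graphs in which the weak current turns into a kaon are proportional to the momentum of the current and do not contribute to $F$ or $G$. Thus the scattering amplitudes are homogeneous polynomials of degree $N$ in the Mandelstam variables and the squared masses, and $F/m_K$, $G/m_K$ are of degree $N-1$. When $\mathcal L_{2N}$ only renormalizes a field, a mass or $F_\pi$, the four-leg vertex comes from $\mathcal L_2$. Such terms are at most linear in the Mandelstam variables, and constant in $F$ and $G$.

For a polynomial $X$ of degree at most $d$ in the Mandelstam variables, $X_{(d)}$ denotes its part of degree $d$. For a scattering amplitude this is a polynomial on the plane $s+t+u=0$. The parts of maximal degree contain no masses and are given by the vertices in the chiral limit.

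\subsection{$\pi\pi$ scattering}\label{secpipi}

Let $A_s=A(s,t,u)=A(s,u,t)$ be the usual amplitude, $A_t=A(t,u,s)$ and $A_u=A(u,s,t)$. The isospin amplitudes and threshold parameters are defined by
\begin{gather}
T^0=3A_s+A_t+A_u,\qquad T^1=A_t-A_u,\qquad T^2=A_t+A_u,\\
T^I=32\pi\sum_\ell(2\ell+1)P_\ell(\cos\theta)\,q^{2\ell}\left(a^I_\ell+b^I_\ell q^2+\dots\right),\qquad s=4+4q^2 .
\end{gather}
The parameters vanish for odd $I+\ell$. Put $z=q^2\cos\theta=(t-u)/4$. At fixed $z$, only the highest power in $P_\ell$ contributes up to order $q^2$, so
\begin{equation}\label{jet}
\frac{T^I}{32\pi}=\alpha(z)+q^2\beta(z)+\mathcal O(q^4),\qquad
\alpha=\sum_\ell w_\ell\,a^I_\ell\Big(\frac z2\Big)^{\ell},\quad
\beta=\sum_\ell w_\ell\,b^I_\ell\Big(\frac z2\Big)^{\ell},
\end{equation}
with
\begin{equation}
w_\ell=\frac{(2\ell+1)!}{(\ell!)^2}=1,\ 6,\ 30,\ 140,\ 630,\ \dots
\end{equation}
Only $a_\ell$ with $\ell\le N$ and $b_\ell$ with $\ell\le N-1$ occur, $3N+2$ parameters in all. They give the amplitudes and their first derivatives along the whole line $s=4$.

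This line meets its image under $s\leftrightarrow t$ at $s=t=4$, that is at $z=2$. With $s$ and $t$ as independent variables, a function $f$ of the form (\ref{jet}) has on the line
\begin{equation}
\partial_sf=\tfrac14(\beta+\alpha'),\qquad \partial_tf=\tfrac12\alpha',\qquad
\partial_s\partial_tf=\tfrac18(\beta'+\alpha'').
\end{equation}
The combinations $T^0+2T^2=3(A_s+A_t+A_u)$ and $T^2-T^1=2A_u$ are even under $s\leftrightarrow t$, so they obey $\partial_sf=\partial_tf$ at the intersection. The combination $2T^0-3T^1-5T^2=6(A_s-A_t)$ is odd, so there $f$, $\partial_sf+\partial_tf$ and $\partial_s\partial_tf$ vanish. Write
\[
\hat a_\ell=a^0_\ell+2a^2_\ell,\qquad \check a_\ell=a^2_\ell-a^1_\ell,\qquad
\bar a_\ell=2a^0_\ell-3a^1_\ell-5a^2_\ell,
\]
and likewise for the slopes. We obtain five relations:
\begin{equation}\label{S}
\begin{aligned}
S_1&\equiv\sum_\ell w_\ell\,(2\hat b_\ell-\ell\hat a_\ell)=0, &
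S_2&\equiv\sum_\ell w_\ell\,(2\check b_\ell-\ell\check a_\ell)=0,\\
S_3&\equiv\sum_\ell w_\ell\,\bar a_\ell=0, &
S_4&\equiv\sum_\ell w_\ell\,(2\bar b_\ell+3\ell\bar a_\ell)=0,\\
S_5&\equiv\sum_\ell w_\ell\,\ell\,\big(2\bar b_\ell+(\ell-1)\bar a_\ell\big)=0 .
\end{aligned}
\end{equation}
They hold for two flavours as well.

The order $p^6$ relations, Eqs.~(7)--(11) of~\cite{BJ2}, are $r_1=\dots=r_5=0$ with
\begin{equation}\label{r}
\begin{aligned}
r_1&=5b^2_0-2b^0_0-27a^1_1-15a^2_0+6a^0_0+18b^1_1, & r_4&=3b^1_1+25a^2_2-10a^0_2,\\
r_2&=3a^1_1+b^2_0-20(b^2_2-b^0_2-a^2_2+a^0_2), & r_5&=2b^0_2-5b^2_2-21a^1_3,\\
r_3&=b^0_0+5b^2_0+9a^1_1-90(a^0_2-b^0_2).
\end{aligned}
\end{equation}
Up to terms with $a_{\ell\ge4}$ and $b_{\ell\ge3}$ one has
\begin{equation}\label{Sr}
\begin{gathered}
S_1=2(r_3-3r_2),\qquad S_2=2(r_2-2r_4-10r_5),\qquad S_5=12(10r_5-r_4),\\
6S_3-S_4=2(r_1-30r_5),\qquad S_4-2S_1+9S_2=-48r_4 .
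\end{gathered}
\end{equation}
Hence the $S_i$ are independent for all $N$ and reproduce the known result for $N=3$.

Crossing gives nothing more. All the $a_\ell$ and $b_\ell$ vanish exactly when $A$ is divisible by $[(s-4)(t-4)(u-4)]^2$. The polynomials of degree at most $N$ that are symmetric in $t,u$ form a space of dimension $\lfloor(N+2)^2/4\rfloor$. Their parameters therefore fill a space of dimension
\begin{equation}\label{rankA}
\lfloor(N+2)^2/4\rfloor-\lfloor(N-4)^2/4\rfloor=3N-3 .
\end{equation}

\subsection{$\pi K$ scattering}\label{secpiK}

For $I=1/2,3/2$ the threshold parameters are defined by
\begin{equation}
T^I=8\pi\sqrt s\,\sum_\ell(2\ell+1)P_\ell(\cos\theta)\,q^{2\ell}\left(a^I_\ell+b^I_\ell q^2+\dots\right),
\end{equation}
where $\sqrt s=\sqrt{1+q^2}+\sqrt{\rho^2+q^2}$ and $t=-2q^2(1-\cos\theta)$. The amplitudes $3T^+=T^{1/2}+2T^{3/2}$ and $3T^-=T^{1/2}-T^{3/2}$ are even and odd under $s\leftrightarrow u$. As in~\cite{BJ2}, $a^\pm_\ell$ and $b^\pm_\ell$ are the parameters of $3T^\pm$. Both amplitudes are contained in $T\equiv T^{3/2}=T^+-T^-$. We abbreviate
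\[
s_0=(1+\rho)^2,\qquad \Sigma=1+\rho^2,\qquad d_\ell=a_\ell+2\rho\,b_\ell .
\]

Since $s=s_0(1+q^2/\rho)+\mathcal O(q^4)$, each amplitude is $8\pi(1+\rho)$ times a function
\begin{equation}\label{jetK}
f=\alpha(z)+\frac{q^2}{2\rho}\,\delta(z)+\mathcal O(q^4),\qquad z=q^2+\frac t2 .
\end{equation}
Here $\alpha$ and $\delta$ are built from the $a_\ell$ and $d_\ell$ as in (\ref{jet}). Only $a_\ell$ with $\ell\le N$ and $d_\ell$ with $\ell\le N-1$ occur, $4N+2$ parameters in all. With $s$ and $u$ as independent variables we have on the line $s=s_0$
\begin{equation}
2s_0\,\partial_sf=\delta-\Sigma\alpha',\qquad 2\,\partial_uf=-\alpha',\qquad
4s_0\,\partial_s\partial_uf=\Sigma\alpha''-\delta' .
\end{equation}
The point $s=u=s_0$ lies at $z=-2\rho$. The argument of Sect.~\ref{secpipi} gives
\begin{equation}\label{K}
\begin{aligned}
K_1&\equiv\sum_\ell w_\ell(-\rho)^\ell\,\big(d^+_\ell-\ell a^+_\ell\big)=0,\\
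K_2&\equiv\sum_\ell w_\ell(-\rho)^\ell\,a^-_\ell=0,\\
K_3&\equiv\sum_\ell w_\ell(-\rho)^\ell\,\big(\rho\,d^-_\ell+(\Sigma+\rho)\,\ell a^-_\ell\big)=0,\\
K_4&\equiv\sum_\ell w_\ell(-\rho)^\ell\,\ell\,\big(2\rho\,d^-_\ell+\Sigma(\ell-1)a^-_\ell\big)=0 .
\end{aligned}
\end{equation}
These are independent, since $d_0^+$, $a_0^-$ and $d_0^-$ appear only in $K_1$, $K_2$ and $K_3$ respectively. All parameters vanish exactly when $T$ is divisible by $[(s-s_0)(u-s_0)]^2$. For arbitrary $T$ of degree at most $N$ they thus fill a space of dimension
\begin{equation}\label{rankT}
\tfrac12(N+1)(N+2)-\tfrac12(N-3)(N-2)=4N-2 .
\end{equation}

Flavour symmetry restricts $T$ further. We label the legs $1,2,3,4$ as incoming $\pi^-,K^+,\pi^+,K^-$, with momenta $k_i$. In terms of the matrix units $e_{ij}$ their flavour matrices are
\begin{equation}
\lambda_1=e_{21},\qquad\lambda_2=e_{13},\qquad\lambda_3=e_{12},\qquad\lambda_4=e_{31},
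\end{equation}
and the Mandelstam variables are
\begin{equation}\label{stu}
x_1\equiv s=(k_2+k_3)^2,\qquad x_2\equiv t=(k_3+k_1)^2,\qquad x_3\equiv u=(k_1+k_2)^2 .
\end{equation}
Permuting $k_1,k_2,k_3$ at fixed flavours permutes $s,t,u$. We write $\Alt$ for total antisymmetrization over these six permutations.

Consider in the chiral limit a vertex with on-shell mesons $\phi$ on legs $1,2,3$. Let leg 4 carry a field $J$ with arbitrary $k_4^2$, which may be a meson, a pseudoscalar source or an axial source. Then
\begin{equation}\label{lemma}
\Alt(\text{vertex})=0 .
\end{equation}
To see this, note that by $SU(3)$ invariance the vertex comes from terms $\tr{J\phi'\phi''\phi'''}$ and $\tr{J\phi'}\tr{\phi''\phi'''}$, where primes stand for derivatives and $\tr{\dots}$ for the trace. Charge conjugation transposes $\phi$ and $J$, so each single trace occurs together with its reverse. The only nonzero flavour factors are $\tr{\lambda_4\lambda_3\lambda_1\lambda_2}$ and $\tr{\lambda_4\lambda_2}\tr{\lambda_1\lambda_3}$. A single trace plus its reverse is therefore symmetric in $k_2,k_3$, and a double trace is symmetric in $k_1,k_3$. Both are annihilated by $\Alt$.

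In particular
\begin{equation}\label{AltT}
\Alt T_{(N)}=0 .
\end{equation}
On the plane $s+t+u=0$ an antisymmetric polynomial is $(s-t)(t-u)(u-s)$ times a polynomial in $s^2+t^2+u^2$ and $stu$. So (\ref{AltT}) contains $g(N-3)$ conditions, where $g(m)$ is the number of solutions of $m=2i+3j$ in integers $i,j\ge0$.

A cubic is annihilated by $\Alt$ exactly when its part odd under $s\leftrightarrow u$ is proportional to
\begin{equation}\label{cubic}
(u-s)\left[3t^2+(u-s)^2\right].
\end{equation}
With the subthreshold expansion $T^+=\sum c^+_{ij}t^i\nu^{2j}$, $T^-=\sum c^-_{ij}t^i\nu^{2j+1}$, $\nu=(s-u)/(4\rho)$, the case $N=3$ is thus Eq.~(17) of~\cite{BJ2},
\begin{equation}\label{old}
16\rho^2c^-_{20}=3c^-_{01}.
\end{equation}
For $N=4$ the condition (\ref{AltT}) is empty.

\subsection{$\pi\pi$ and $\pi K$ scattering}

The $\pi^+$ and $K^+$ form a doublet under rotations of $d$ into $s$. In the chiral limit the amplitude for $ab\to cd$ in this doublet is $\delta_{ac}\delta_{bd}T(s,t,u)+\delta_{ad}\delta_{bc}T(s,u,t)$. Taking four pions gives
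\begin{equation}\label{U}
T^2_{(N)}(s,t,u)=T_{(N)}(s,t,u)+T_{(N)}(s,u,t).
\end{equation}
This fixes $A_{(N)}$, because $2A_s=T^2(t,u,s)+T^2(u,s,t)-T^2(s,t,u)$.

Now insert (\ref{U}) in $T^1(s,t,u)=T^2(u,s,t)-T^2(t,u,s)$ and remove $T(u,s,t)-T(t,s,u)$ with (\ref{AltT}). For the parts of degree $N$ the result is $T^1=2T(u,t,s)-T(s,t,u)-(t\leftrightarrow u)$. Thus
\begin{equation}\label{T12}
T^2_{(N)}=(T^+-T^-)_{(N)}+(t\leftrightarrow u),\qquad
T^1_{(N)}=(T^++3T^-)_{(N)}-(t\leftrightarrow u).
\end{equation}
Put $y=(t-u)/4$. To take the part of degree $N$ in (\ref{jetK}) one replaces $q^2$ by $\rho s/s_0$ and $z$ by $y-(\rho-1)^2s/(4s_0)$. Using $Nw_N=2(2N+1)w_{N-1}$ we get, modulo $s^2$,
\begin{align*}
\frac{T^I_{(N)}}{32\pi}&=w_Na^I_N\Big(\frac y2\Big)^N+w_{N-1}\,b^I_{N-1}\,\frac s4\Big(\frac y2\Big)^{N-1},\\
\frac{3T^\pm_{(N)}}{8\pi(1+\rho)}&=w_Na^\pm_N\Big(\frac y2\Big)^N
+w_{N-1}\big[2d^\pm_{N-1}-(2N+1)(\rho-1)^2a^\pm_N\big]\frac{s}{4s_0}\Big(\frac y2\Big)^{N-1}.
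\end{align*}
Define $a^{(1)}_\ell=a^+_\ell+3a^-_\ell$ and $a^{(2)}_\ell=a^+_\ell-a^-_\ell$, and likewise for $d_\ell$. Then (\ref{T12}) yields two relations, in which $I$ is 1 or 2:
\begin{equation}\label{M}
\begin{aligned}
6\,a^I_N&=(1+\rho)\,a^{(I)}_N &&(I+N\text{ even}),\\
6(1+\rho)\,b^I_{N-1}&=2d^{(I)}_{N-1}-(2N+1)(\rho-1)^2a^{(I)}_N &&(I+N\text{ odd}).
\end{aligned}
\end{equation}
For $N=3$ these are Eqs.~(28) and (29) of~\cite{BJ2}, the latter after use of Eqs.~(22) and (28) there.

For $N\ge4$ they are independent of each other and of (\ref{S}) and (\ref{K}). Indeed, $T=0$ with $A=s^N$ or $A=s^{N-2}tu$ satisfies those nine relations and gives two independent values to the pair of left-hand sides in (\ref{M}).

\subsection{$K_{\ell4}$}

The axial matrix element in $K^+(p)\to\pi^+(p_+)\pi^-(p_-)\ell^+\nu$ is proportional to~\cite{BCG}
\[
F\,(p_++p_-)^\mu+G\,(p_+-p_-)^\mu+R\,(p-p_+-p_-)^\mu .
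\]
We keep the labels of Sect.~\ref{secpiK}, with $k_1=-p_+$, $k_2=p$, $k_3=-p_-$ and the current on leg 4. Note that in (\ref{stu}) it is then $t$ that is the squared dipion mass. The three variables are independent, with $s+t+u=\rho^2+2+k_4^2$. With $\kappa=2\sqrt2\,\rho F_\pi$ we define
\begin{equation}
V=-\frac2\kappa\big[(F+G)\,k_1+(F-G)\,k_3\big],\qquad
W=k_4\cdot V\big|_{k_4^2=0}=\frac{(t-\rho^2)F+(u-s)G}{\kappa}.
\end{equation}
The vector $V$ is understood modulo polynomial multiples of $k_4$. The function $W$ lives on the plane $s+t+u=\rho^2+2$, and on this plane we also define
\begin{equation}
D(s,t,u)=T\big(s+\tfrac{\rho^2}3,\,t+\tfrac{\rho^2}3,\,u+\tfrac{\rho^2}3\big)-W(s,t,u).
\end{equation}
Writing $\tilde F=F_{(N-1)}$ and $\tilde G=G_{(N-1)}$, the relations are
\begin{gather}
T_{(N)}=W_{(N)},\label{Ra}\\
(\tilde F-\tilde G)(s,t,u)+2\tilde G(t,s,u)-(\tilde F+\tilde G)(t,u,s)+(t\leftrightarrow u)=0,\label{Rb}\\
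(\tilde F-\tilde G)(s,0,0)=0,\label{Rc}\\
\Alt D_{(N-1)}=0.\label{Rd}
\end{gather}
The last one makes sense because (\ref{Ra}) says that $D$ has degree at most $N-1$.

Eq.~(\ref{Rb}) is (\ref{lemma}) for the axial source. Indeed, $\Alt V$ is a multiple of $k_4=-k_1-k_2-k_3$ exactly when its coefficients of $k_2$ and $k_3$ agree, and their difference is proportional to the left-hand side of (\ref{Rb}).

The others follow from the invariance of $\mathcal L_{2N}$ under $U=e^{i\phi}\to e^{i\xi/2}Ue^{i\xi/2}$. At vanishing vector source $v_\mu$ the variations are
\begin{equation}\label{var}
\delta\phi=\xi+\mathcal O(\xi\phi^2),\qquad \delta a_\mu=\tfrac12\partial_\mu\xi,\qquad
\delta v_\mu=\tfrac i2[\xi,a_\mu],\qquad \delta\chi=\tfrac i2\{\xi,\chi\},
\end{equation}
with $\chi=\mathrm{diag}(1,1,2\rho^2-1)$.

Take first $\xi=\lambda_4e^{-ik_4\cdot x}$, so that $\delta\chi=i\rho^2\xi$. The terms with three on-shell mesons give, for any $k_4^2$,
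\begin{equation}\label{ward}
\Gamma=k_4\cdot\Gamma_A+\rho^2\,\Gamma_P+\text{const}.
\end{equation}
Here $\Gamma$, $\Gamma_A$ and $\Gamma_P$ are the vertices with a meson, an axial source and a pseudoscalar source on leg 4. We normalize $\Gamma$ like $T$ and absorb universal factors in the other two. The constant comes from the $\xi\phi^2$ term of $\delta\phi$ inserted in the on-shell two-meson vertex.

Modulo $k_4$, the vertex $\Gamma_A$ equals $V$ times a factor that is the same for all operators. The factor is one, because the lowest order results $F=G=\rho/(\sqrt2F_\pi)$ and $T=(\Sigma-s)/(2F_\pi^2)$ give $W_{(1)}=T_{(1)}$.

Write $\Gamma$ as a polynomial in $\hat x_i=x_i-(s+t+u)/3$, in $k_4^2$ and in the squared masses. The two terms of $D$ are evaluated at the same $\hat x_i$. Hence, up to terms at most linear in the $\hat x_i$,
\begin{equation}
D=\Gamma\big|_{k_4^2=\rho^2}-\Gamma\big|_{k_4^2=0}+\rho^2\,\Gamma_P\big|_{k_4^2=0}.
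\end{equation}
Every term contains a factor $\rho^2$, so by homogeneity $D$ has degree at most $N-1$ in the $\hat x_i$. This is (\ref{Ra}). Moreover
\begin{equation}
D_{(N-1)}=\rho^2\Big(\frac{\partial\Gamma}{\partial k_4^2}+\Gamma_P\Big),
\end{equation}
with the bracket taken in the chiral limit at $k_4^2=0$. The derivative at fixed $\hat x_i$ commutes with the permutations, so (\ref{lemma}) applies to both terms. This proves (\ref{Rd}).

Finally take the constant $\xi=\lambda_1$ in the chiral limit, and collect the terms with the mesons $2,3$ and the axial source. The shift of $\phi$ gives $\Gamma_A$ at $k_1=0$. The $\xi\phi^2$ term enters the vertex with one meson and the source, which is proportional to $k_4$. The variation of $v_\mu$ vanishes since $[\lambda_1,\lambda_4]=0$. So $\Gamma_A$ is proportional to $k_4$ at $k_1=0$, where $t=u=0$. This is (\ref{Rc}), the soft-pion theorem of~\cite{CT,Weinberg} applied to the leading part.

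Eqs.~(\ref{Ra}) and (\ref{Rb}) imply (\ref{AltT}). For explicit forms, expand $F=\sum F_{ij}t^i(u-s)^j$ at $k_4^2=0$, and likewise $G$ and $T$. Then (\ref{Ra}) reads
\begin{equation}
\kappa\,T_{ij}=F_{i-1,j}+G_{i,j-1}\qquad(i+j=N).
\end{equation}
For $N=3$ and $j=0$ this is the relation $\sqrt2f_s''=64\rho F_\pi c^+_{30}$ of~\cite{BJ2}, since $f_s''=16F_{20}$.

For $N=4$, Eq.~(\ref{Rb}) at $(s,t,u)=(2,-1,-1)$ gives a relation within $K_{\ell4}$,
\begin{equation}
F_{21}+9F_{03}=3\,(G_{30}+G_{12}).
\end{equation}
At the same order, by (\ref{cubic}), Eq.~(\ref{Rd}) says $D_{21}=3D_{03}$. Written out,
\begin{equation}\label{new}
16\rho^2c^-_{20}-3c^-_{01}+\rho^2\big(16\rho^2c^-_{30}-c^-_{11}\big)
=\frac{16\sqrt2\,\rho^2}{F_\pi}\Big[F_{11}+G_{20}-3G_{02}-\rho^2(F_{21}-3F_{03})\Big].
\end{equation}
Since (\ref{Ra}) also gives $c^-_{30}$ and $c^-_{11}$, the violation of (\ref{old}) by the order $p^8$ LECs is fixed entirely by their contribution to $F$ and $G$.

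\subsection{Absence of Other Relations}\label{seccomplete}

Let $N\ge4$. Take any real polynomials $A$ and $T$ of degree at most $N$, with $A$ symmetric in $t,u$, and any $F$ and $G$ of degree at most $N-1$. We prove:
\begin{quote}
\emph{If $(A,T,F,G)$ satisfies (\ref{U}) and (\ref{Ra})--(\ref{Rd}), it is the tree-level contribution of $\mathcal L_{2N}$ for some values of the LECs.}
\end{quote}

Say that a quadruple has level $d$ if $A,T$ have degree at most $d$ and $F,G$ at most $d-1$. Its leading part consists of the terms of exactly these degrees, and can be computed with $k_1^2=k_2^2=k_3^2=0$. The relations restrict the leading part by (\ref{U}) and (\ref{Ra})--(\ref{Rc}) if $d=N$, by $\Alt(T-W)=0$ if $d=N-1$, and not at all if $d\le N-2$.

It suffices to produce every allowed leading part at level $d$ by an operator whose contribution has level $d$. Subtracting that contribution preserves the relations and lowers the level, and the claim follows by induction. In the rest of this subsection $A,T,V,W$ denote leading parts.

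We need one fact about the permutation group of three objects:
\begin{equation}\label{split}
\Alt X=0\quad\Longrightarrow\quad X=X'+X'',\qquad X'\text{ even under }2\leftrightarrow3,\quad X''\text{ even under }1\leftrightarrow3 .
\end{equation}
It holds in any representation. The hypothesis removes the sign representation, the trivial one is immediate, and in the two-dimensional one the fixed lines of two different reflections span the plane.

We use the standard building blocks $u_\mu$, $\chi_\pm$, $f_\pm^{\mu\nu}$, $\nabla_\mu$~\cite{BCE,BHW}, together with
\begin{equation}
E=\frac{\tr{\chi_+}}{4\rho^2+2},\quad P=\frac{\chi_+-2E}{4(\rho^2-1)},\quad Y=i\chi_-,\quad
Z_\mu=i\big(U^{-\frac12}D_\mu\chi\,U^{-\frac12}-U^{\frac12}D_\mu\chi^\dagger\,U^{\frac12}\big).
\end{equation}
The denominators are fixed numbers, absorbed in the LECs. The first three objects are of order $p^2$ and $Z_\mu$ is of order $p^3$. With $a^{\mu\nu}=\partial^\mu a^\nu-\partial^\nu a^\mu$, the lowest terms in the fields are
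\begin{gather*}
E=1,\qquad P=\mathrm{diag}(0,0,1),\qquad Y=\{\chi,\phi\},\qquad Z_\mu=2\{\chi,a_\mu\},\\
u_\mu=-\partial_\mu\phi+2a_\mu,\qquad f_-^{\mu\nu}=-2a^{\mu\nu},\qquad f_+^{\mu\nu}=-i[\phi,a^{\mu\nu}].
\end{gather*}
Below, ``rev'' is the trace with its factors in reverse order. All operators listed are hermitian and even under parity and charge conjugation. Their expansions in $\phi$ and one $a_\mu$ start with four legs, so they renormalize no mass or decay constant. Multiplication by $E$ raises the chiral order without changing the four-leg vertex. Any order up to $p^{2N}$ may therefore be used.

\paragraph{Scattering amplitudes, $d\ge2$.}
On $s+t+u=0$ the quadratics are spanned by $s^2=4(k_2\cdot k_3)(k_1\cdot k_4)$ and the analogous $t^2$, $u^2$. Hence a homogeneous polynomial of degree $d$ is a sum of monomials $h$ in scalar products that contain $k_4$ once and each other momentum at least once. For such a monomial let $X_i=\nabla\cdots\nabla u$ carry one index for each factor $k_i$, contracted as in $h$. Then
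\begin{equation}\label{ops}
\begin{array}{lll}
\tr{X_4X_3X_1X_2}+\rev\,: & T\propto h(s,t,u)+h(s,u,t), & \\[2pt]
\tr{X_4X_2}\tr{X_1X_3}\,: & T\propto h(s,t,u)+h(u,t,s), & A_t=T,\\[2pt]
\tr{PX_4X_3X_1X_2}+\rev\,: & T\propto h(s,t,u), & A=0 .
\end{array}
\end{equation}
In each case $W=T$, by the form of $u_\mu$. The first two operators have order $p^{2d}$. By (\ref{split}) they give every $T$ with $\Alt T=0$, and $A$ then follows from (\ref{U}). This is what is needed for $d=N$. The third has order $p^{2d+2}$. For $d\le N-1$ the second and third together give every pair $(A,T)$.

\paragraph{The difference $T-W$, $d\ge2$.}
Replace $X_4=u_\mu$ by $Z_\mu$ in (\ref{ops}). This raises the order by $p^2$ and gives $A=T=0$, while $W$ takes the three forms listed for $T$. For $d=N-1$ the first two operators are available and give every $W$ with $\Alt W=0$. For $d\le N-2$ the third gives every $W$.

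\paragraph{Transverse terms, $d\ge2$.}
What remains is a vector $V$ with $A=T=W=0$. Then $k_4\cdot V$ is divisible by $k_4^2=s+t+u$, so after adding a multiple of $k_4$ we may assume $k_4\cdot V=0$. Write $V=\sum_{i=1}^3V_ik_i$. The $y_i=k_4\cdot k_i=(x_i-k_4^2)/2$ are three independent linear forms in $s,t,u$. The polynomial solutions of $\sum V_iy_i=0$ are therefore
\begin{equation}
V=\sum_{i=1}^3h_i\,\omega_i,\qquad \omega_1=y_2k_3-y_3k_2\quad\text{and cyclic},
\end{equation}
with $h_i$ homogeneous of degree $d-2$. The vector $\omega_1$ is the vertex of $a^{\mu\nu}$ contracted with $k_{2\mu}k_{3\nu}$.

Call a monomial times $\omega_i$ regular unless it is $x_i^{d-2}\omega_i$. A regular term contains each of $k_1,k_2,k_3$, so it again defines factors $X_1,X_2,X_3$, and we can put $X_4=f_-^{\mu\nu}$ in (\ref{ops}). The first two operators, of order $p^{2d}$, give the term symmetrized in $2\leftrightarrow3$ or in $1\leftrightarrow3$. The third, of order $p^{2d+2}$, gives the term itself.

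Let $\sigma_1$ be the coefficient of $x_1^{d-1}$ in $V_2-V_3$, and define $\sigma_2,\sigma_3$ cyclically. These numbers are unchanged by adding multiples of $k_4$. They vanish on regular terms, and $x_i^{d-2}\omega_i$ has $\sigma_j=\delta_{ij}$. So $V$ is a sum of regular terms exactly when $\sigma=0$.

Now let $X_\mu$ be $u_\mu$ with $d-2$ derivatives, these being contracted between the two factors $X$. Then
\begin{equation}\label{soft}
\begin{array}{lll}
i\tr{f_+^{\mu\nu}[X_\mu,X_\nu]}\,: & \sigma\propto(0,1,-1), & \text{order }p^{2d},\\[2pt]
\tr{f_-^{\mu\nu}X_\mu}\tr{X_\nu Y}\,: & \sigma\propto(1,0,-1), & \text{order }p^{2d+2},\\[2pt]
\tr{f_-^{\mu\nu}YX_\mu X_\nu}+\rev\,: & \sigma\propto(0,-\rho^2,1), & \text{order }p^{2d+2}.
\end{array}
\end{equation}
In the first line $\sigma_i\propto\tr{[\lambda_i,\lambda_4][\lambda_j,\lambda_k]}$ with $ijk$ cyclic. In the other two, $\sigma_i$ arises when $Y$ sits on leg $i$, and carries the squared mass of that leg.

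The three vectors are independent because $\rho\ne1$, which settles $d\le N-1$. For $d=N$, Eq.~(\ref{Rc}) says $\sigma_1=0$, and (\ref{Rb}) at $t=u=0$ says $\sigma_1+\sigma_2+\sigma_3=0$. The first line of (\ref{soft}) therefore removes $\sigma$. The rest lies in the span of the regular terms, which is invariant under permutations. Its antisymmetric part is transverse and, by (\ref{Rb}), proportional to $k_4$, hence zero. By (\ref{split}) it is produced by the two operators of order $p^{2N}$ with $X_4=f_-^{\mu\nu}$.

\paragraph{Levels one and zero.}
Here we use operators of order up to $p^8$, and this is where $N\ge4$ enters. For $d=1$, $\tr{YY}\tr{u_\mu u^\mu}$ gives $A\propto s$. The operators $\tr{PYu_\mu u^\mu Y}$ and $\tr{PYYu_\mu u^\mu}+\rev$ give $A=0$ with $T\propto t$ and $T\propto u$. Finally $\tr{Z_\mu Yu^\mu Y}$ and $\tr{Z_\mu u^\mu}\tr{YY}$ give $A=T=0$ with $V\propto k_1$ and $V\propto k_2$. These span the five possible leading parts.

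For $d=0$, $\tr{YY}^2$ gives $(A,T)\propto(1,\rho^4)$. Choose $c$ so that $E^2-c\tr{\chi\chi^\dagger}$ vanishes at $\phi=0$. Its expansion starts with $\tr{\chi\phi^2}$, so its square gives $(A,T)\propto(1,\rho^2)$. This completes the proof.

\subsection{Number of Relations}

Eq.~(\ref{U}) contains $\lfloor N/2\rfloor+1$ conditions and fixes $A_{(N)}$. Eq.~(\ref{Ra}) contains $N+1$ and fixes $T_{(N)}$. Eq.~(\ref{Rd}) puts $g(N-4)$ conditions on the next coefficients of $T$.

Modulo $k_4$ the $k_i$ span the two-dimensional representation of the permutation group. The number of conditions in (\ref{Rb}) is thus the multiplicity of this representation in the homogeneous polynomials of degree $N-1$ in three variables. The identity has trace $N(N+1)/2$ on that space and a cyclic permutation has trace 0 or 1, so the multiplicity is $\lfloor N(N+1)/6\rfloor$. Eq.~(\ref{Rc}) is one more condition, since $s^{N-2}\omega_1-t^{N-2}\omega_2$ violates it and satisfies (\ref{Rb}). The total is
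\begin{equation}
N+3+\lfloor N/2\rfloor+\lfloor N(N+1)/6\rfloor+g(N-4).
\end{equation}
For $N=4$ this is 13, while $A,T,F,G$ have $9+15+20+20=64$ coefficients.

We turn to the scattering lengths and slopes. By Sect.~\ref{seccomplete}, the pairs $(A,T)$ that occur are those obeying (\ref{AltT}) and (\ref{U}). Pairs of degree at most $N-1$ are unrestricted, and by (\ref{rankA}) and (\ref{rankT}) their parameters fill $7N-12$ dimensions. The parts of degree $N$ form a space of dimension $\tau(N)=N+1-g(N-3)$. From this we must subtract the dimension of those that belong to a pair with vanishing parameters.

For such a pair $A_{(N)}$ is divisible by $(stu)^2$ and $T_{(N)}$ by $s^2u^2$. By (\ref{U}), $T_{(N)}$ is then also divisible by $t^2$, so $T_{(N)}=(stu)^2h$ with $\Alt h=0$. Conversely every such $h$ occurs: shift the factors $s,t,u$ by $4$ in $A$, and the factors $s,u$ by $s_0$ in $T$. The dimension to subtract is therefore $\tau(N-6)$, taken to be zero for $N<6$.

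One has $\tau(4)=\tau(5)=5$, and $g(m+6)=g(m)+1$ for $m\ge-3$. So $\tau(N)-\tau(N-6)=5$ for all $N\ge4$. The $7N+4$ parameters thus fill $7N-7$ dimensions, and the eleven relations (\ref{S}), (\ref{K}), (\ref{M}) are all there are.

For $N\ge4$ the relations in fact hold for every tree graph up to order $p^{2N}$, including those with products of LECs. A graph whose four-leg vertex comes from $\mathcal L_{2n}$ with $n<N$ has level $n$. Only (\ref{Rd}) with $n=N-1$ needs checking, and there (\ref{lemma}) applies to $T$ and $W$ separately.

\section{Numerical Analysis}

Ref.~\cite{BJ2} uses the 25 threshold parameters that occur for $N=3$. Seven more occur for $N=4$, and the relations can be solved for all of them: (\ref{S}) gives $a_4^0,a_4^2,b_3^1$, then $K_2$ and $K_4$ give $a_4^-,d_3^-$, and (\ref{M}) gives $a_4^+,d_3^+$. Exactly four relations among the 25 therefore survive at order $p^8$. One is $K_1=0$ after these substitutions, and mixes the two processes. We evaluate the other three.

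\subsection{$\pi\pi$ scattering}

For $N=4$, keeping the terms dropped in (\ref{Sr}), the relations (\ref{S}) become
\begin{equation}\label{r8}
\begin{gathered}
r_1=630\,\bar a_4,\qquad r_2=140\,b^1_3+1260\,a^2_4,\qquad r_3=420\,b^1_3+1260\,(a^0_4+5a^2_4),\\
r_4=-70\,(b^1_3-3\bar a_4),\qquad r_5=14\,(b^1_3-3\bar a_4),
\end{gathered}
\end{equation}
for the parts $[\dots]_4$. Each of the five relations $r_i=0$ is broken, but
\begin{equation}\label{pp8}
[\,r_4+5r_5\,]_4=0,\qquad [\,4r_1-15r_2+2r_3+90r_5\,]_4=0 .
\end{equation}

Table~3 of~\cite{BJ2} lists the $r_i$ as obtained from the Roy equation analysis~\cite{CGL} and from ChPT. Our Table~\ref{tab} contains linear combinations of those entries; no new fit or loop calculation is involved.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & dispersive & to order $p^4$ & to order $p^6$ & to order $p^6$, $n_f=2$\\
\hline
$10^3(r_4+5r_5)$ & $2.5\pm0.7$ & $1.3$ & $1.85$ & $2.1$\\
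$4r_1-15r_2+2r_3+90r_5$ & $0.45\pm0.16$ & $0.24$ & $0.36$ & $0.38$\\
$Q$ & $-0.4\pm0.3$ & $-0.11$ & $-0.16$ & --\\
\hline
\end{tabular}
\caption{Combinations with no tree-level contribution through order $p^8$, in units of $m_\pi$. Errors are added in quadrature. They ignore correlations and are only indicative.}
\label{tab}
\end{table}

The two $\pi\pi$ relations that work least well in~\cite{BJ2} are the last two. The dispersive value minus the three-flavour order $p^6$ value is $(1.4\pm0.6)\cdot10^{-3}$ for $r_4$ and $(-0.15\pm0.08)\cdot10^{-3}$ for $r_5$. According to (\ref{r8}), the order $p^8$ LECs shift these two in the ratio $-5:1$. The observed differences are compatible with this ratio, and $r_4+5r_5$ agrees with ChPT within one standard deviation.

\subsection{$\pi K$ scattering}

For $N=4$ the parameters $a_4^-$ and $d_3^-$ cancel in $Q=(K_3-K_4/6-2s_0K_2)/\rho$. Thus $[Q]_4=0$ for
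\begin{equation}
Q=d^-_0-\frac{2s_0}{\rho}a^-_0-4\rho\,d^-_1+6(\Sigma+3\rho)a^-_1+10\rho^2d^-_2-10\rho(\Sigma+6\rho)a^-_2+140\rho^3a^-_3 .
\end{equation}
Let $\Delta_n$ be the left-hand minus the right-hand side of Eq.~($n$) of~\cite{BJ2}. Comparing coefficients gives
\begin{equation}
Q=\frac{2(3\Sigma-\rho)}{\Sigma^2}\Delta_{23}+\frac{4\rho^3}{\Sigma}\big(\Delta_{24}+5\Delta_{22}\big)
-\Big(2\rho+\frac{10\rho^2}{\Sigma}-\frac{4\rho^3}{\Sigma^2}\Big)\Delta_{21}.
\end{equation}
With $\rho=3.54$ this yields the last row of Table~\ref{tab}, whose dispersive input is~\cite{BDM}. It agrees with ChPT, although the error is large.

All three combinations still receive loop contributions of order $p^8$, which are not included. The table is therefore a consistency check, and a test at order $p^8$ has to wait for those loops.

\section{Conclusions}

We have determined, at every order beyond $p^6$, which contributions the LECs of that order can make to $\pi\pi$ scattering, $\pi K$ scattering and the $K_{\ell4}$ form factors $F$ and $G$. This gives all linear relations between these quantities that are independent of those LECs, with eleven among scattering lengths and slopes at each order. At order $p^8$, four involve only the parameters already used at order $p^6$, and Eq.~(\ref{new}) replaces the relation between $c^-_{20}$ and $c^-_{01}$. The scalar and vector form factors and $\eta\to3\pi$, also studied at order $p^6$ in~\cite{BJ2}, have not been treated here.

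\begin{thebibliography}{99}
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl.\ Phys.\ B 250 (1985) 465.
\bibitem{BCE} J.~Bijnens, G.~Colangelo and G.~Ecker, JHEP 02 (1999) 020 [hep-ph/9902437].
\bibitem{BHW} J.~Bijnens, N.~Hermansson-Truedsson and S.~Wang, JHEP 01 (2019) 102 [arXiv:1810.06834].
\bibitem{threeloop} J.~Bijnens and N.~Hermansson-Truedsson, JHEP 11 (2017) 181; see also \emph{Vector and Scalar Two-point Functions at Three Loops in Chiral Perturbation Theory}, arXiv:2612.16333.
\bibitem{BJ1} J.~Bijnens and I.~Jemos, PoS EFT09 (2009) 032 [arXiv:0904.3705].
\bibitem{BJ2} J.~Bijnens and I.~Jemos, Eur.\ Phys.\ J.\ C 64 (2009) 273 [arXiv:0906.3118]. Equation and table numbers refer to the arXiv version. See also PoS CD09 (2009) 087 [arXiv:0909.4477].
\bibitem{CDG} R.~S.~Chivukula, M.~J.~Dugan and M.~Golden, Phys.\ Rev.\ D 47 (1993) 2930.
\bibitem{BL} J.~Bijnens and J.~Lu, JHEP 03 (2011) 028 [arXiv:1102.0172].
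\bibitem{Low} I.~Low, J.~Shu, M.-L.~Xiao and Y.-H.~Zheng, \emph{Amplitude/Operator Basis in Chiral Perturbation Theory}, arXiv:2209.00198.
\bibitem{CT} C.~G.~Callan and S.~B.~Treiman, Phys.\ Rev.\ Lett.\ 16 (1966) 153.
\bibitem{Weinberg} S.~Weinberg, Phys.\ Rev.\ Lett.\ 17 (1966) 336.
\bibitem{ATW} B.~Ananthanarayan, D.~Toublan and G.~Wanders, \emph{Low Energy Sum Rules for Pion-Pion Scattering and Threshold Parameters}, hep-ph/9510254.
\bibitem{BCG} J.~Bijnens, G.~Colangelo and J.~Gasser, Nucl.\ Phys.\ B 427 (1994) 427 [hep-ph/9403390].
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl.\ Phys.\ B 603 (2001) 125 [hep-ph/0103088].
\bibitem{BDM} P.~B\"uttiker, S.~Descotes-Genon and B.~Moussallam, Eur.\ Phys.\ J.\ C 33 (2004) 409 [hep-ph/0310283].
\end{thebibliography}

\end{document}
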